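\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz-cd}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\define}[1]{\textbf{#1}}
\newcommand{\runin}[1]{\medskip\noindent\textbf{#1}\quad}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Mt}{\widetilde{\mathcal{M}}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\K}{\mathbf{K}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\T}{\mathbf{T}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\J}{\mathcal{J}}
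\newcommand{\Sp}{\mathcal{S}}
\newcommand{\Psh}{\mathcal{P}}
\newcommand{\Lk}{\mathsf{L}}
\newcommand{\R}{\mathsf{R}}
\newcommand{\Ty}{\mathrm{Ty}}
\newcommand{\Tm}{\mathrm{Tm}}
\newcommand{\Id}{\mathsf{Id}}
\newcommand{\id}{\mathsf{id}}
\newcommand{\refl}{\mathsf{refl}}
\newcommand{\shut}{\mathsf{shut}}
\newcommand{\open}{\mathsf{open}}
\newcommand{\isContr}{\mathsf{isContr}}
\newcommand{\U}{\mathsf{U}}
\newcommand{\El}{\mathsf{El}}
\newcommand{\Mod}{\mathbf{Mod}}
\newcommand{\LCC}{\mathbf{LCC}}
\newcommand{\Cat}{\mathbf{Cat}}
\newcommand{\sSet}{\mathbf{sSet}}
\newcommand{\Gl}{\mathbf{Gl}}
\newcommand{\Ctx}{\mathrm{Ctx}}
\newcommand{\Fun}{\mathrm{Fun}}
\newcommand{\Map}{\mathrm{Map}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\coop}{\mathrm{coop}}
\newcommand{\ul}[1]{\underline{#1}}
\DeclareMathOperator*{\colim}{colim}

\title{Dependent Right Adjoints and the Internal Language\\ of Diagrams of $\infty$-Categories}
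\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Modal type theories are widely used to reason about functors between higher categories. We prove that intensional type theory with dependent right adjoints is the \emph{internal language} of left exact functors between locally cartesian closed $\infty$-categories: localising the category of strict models yields the $\infty$-category of diagrams of such functors. This holds for a single modality, for a comonad, and more generally for every \emph{decomposable} mode theory. Every 2-category has a decomposable replacement with the same diagrams, in which locks compose up to a comparison map. Hence diagrams of every 2-categorical shape have a sound and complete Fitch-style calculus. The functors need not have adjoints or be accessible. Some replacement is necessary: we give a finite diagram that no dependent right adjoints with strictly composing locks can present. Soundness and completeness extend to theories with axioms, including weak univalent universes.
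\end{abstract}

\section{Introduction}
\label{sec:intro}

A modality lets a type theory speak about a functor. Examples include the later modality of guarded recursion \citep{bmss} and the modalities $\flat$ and $\sharp$ of cohesive homotopy type theory \citep{shulman18}. \citet{dra} isolated a structure common to many such examples, the \emph{dependent right adjoint}. It consists of an operation $\Lk$ on contexts, called a lock, an operation $\R$ on types, and a natural bijection
\[
  \{\,\Lk\Gamma\vdash a:A\,\}\;\cong\;\{\,\Gamma\vdash b:\R A\,\}.
\]
Several interacting modalities are organised by a 2-category $\M$, the \emph{mode theory} \citep{mtt}.

With intensional identity types, the intended semantics is a homotopy coherent $\M$-shaped diagram of $\infty$-categories and left exact functors. This is far from the syntax. The functors in such a diagram need not have left adjoints to interpret the locks. They compose only up to coherent homotopy, whereas the equations of $\M$, substitution, and the $\beta$ and $\eta$ laws all hold strictly. So there are two questions. Can every diagram be presented by a model of the type theory? And does the type theory prove exactly what holds in all diagrams?

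Without modalities these questions make up the \emph{internal language conjecture} of \citet{kl18}, which has been settled for finite limits and for dependent products \citep{ks19,nu22,cherradi}. With modalities, \citet{shulman23} interpreted multimodal type theory in diagrams of 1-categories with enough limits. He left open both the higher-categorical semantics and the existence of an internal language correspondence.

We establish such a correspondence for dependent right adjoints. Let $\Mod(\M)$ be the ordinary category of strict models of type theory with $\Sigma$-, $\Pi$- and identity types, function extensionality, and dependent right adjoints that preserve identity types. Let $\LCC(\M)$ be the $\infty$-category of $\M$-shaped diagrams of locally cartesian closed $\infty$-categories and left exact functors. Theorem~\ref{thm:main} states that, if $\M$ is \emph{decomposable}, then passing to closed types induces an equivalence
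\[
  \Mod(\M)[\text{weak equivalences}^{-1}]\;\simeq\;\LCC(\M).
\]
The mode theory of \citet{dra} is decomposable. Their calculus, extended as above, is therefore the internal language of locally cartesian closed $\infty$-categories with a left exact endofunctor. For arbitrary $\M$ there is a decomposable $\Mt$ with $\LCC(\Mt)\simeq\LCC(\M)$, so diagrams of \emph{every} shape have an internal language (Theorem~\ref{thm:all}). The change to the calculus is that two consecutive locks are related to the lock of the composite by a substitution, which induces an equivalence of modal types, instead of by an equation.

One might expect this change to be an artefact of the proof, but it cannot simply be omitted. There is a finite $\M$, and an $\M$-shaped diagram built from finite groupoids, that is presented by no model over $\M$ itself (Proposition~\ref{prop:nogo}).

The proof reduces the theorem to a single lifting property: every map from a diagram into the diagram of a strict model is presented by a strict morphism, stably under pullback. We build that morphism by gluing the given model to simplicial presheaves on a site of \emph{histories}. A history is a context that remembers the locks through which it has passed. On this site the modalities preserve injective fibrations, which is what allows $\Pi$-types and dependent right adjoints to be strict simultaneously.

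\runin{Outline} Section~\ref{sec:semantics} defines models and diagrams and states the theorem. Section~\ref{sec:criterion} gives a criterion for a functor to be a localisation, and Section~\ref{sec:construction} verifies it. Section~\ref{sec:examples} treats examples, arbitrary mode theories, and the counterexample. Section~\ref{sec:axioms} adds axioms and universes. Related and future work are discussed in Section~\ref{sec:discussion}.

\section{Categorical Semantics of Intensional Modal Type Theory}
\label{sec:semantics}

By an $\infty$-category we mean a quasi-category, and we identify categories with their nerves. We write $\Sp$ for the $\infty$-category of spaces and $\Psh(\A)$ for $\Fun(\A^\op,\Sp)$. A left exact functor is one that preserves finite limits. Locally cartesian closed $\infty$-categories are assumed to have a terminal object. Models and diagrams are small, and we pass to a larger universe when treating the categories that they form.

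\begin{definition}[\textbf{mode theory}]
A \define{mode theory} is a small strict 2-category $\M$ with a class of \emph{marked} 2-cells, containing the identities and closed under vertical and horizontal composition. Unless stated otherwise, only identities are marked. It is \define{decomposable} if
\begin{enumerate}
\item its underlying category is free on a graph, whose edges we call \emph{letters}; and
\item every 2-cell $\mu_1\cdots\mu_k\Rightarrow w$, where $k\geq0$ and the $\mu_i$ are letters, is in a unique way a horizontal composite $\alpha_1*\cdots*\alpha_k$ of 2-cells $\alpha_i:\mu_i\Rightarrow w_i$ with $w=w_1\cdots w_k$.
\end{enumerate}
\end{definition}

The words $w_i$ may be empty. For $k=0$ the condition says that the only 2-cell out of an identity 1-cell is the identity. Marked 2-cells are those that are to act as equivalences.

We present a category with families (CwF) \citep{dybjer} as a category with a terminal object $\top$ and a map of presheaves $\Tm\to\Ty$ with chosen representing objects $\Gamma.A$ for its fibres \citep{awodey}. We call $\Gamma.A\to\Gamma$ the \emph{display} of $A$.

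\begin{definition}[\textbf{model}]
\label{def:model}
A \define{model} $Z$ over $\M$ is specified by:
\begin{enumerate}
\item A strict 2-functor $\M^\coop\to\Cat$. Thus there are categories $\C_m$, \emph{locks} $\Lk_\mu:\C_m\to\C_n$ for $\mu:n\to m$, with $\Lk_{\mu\nu}=\Lk_\nu\Lk_\mu$, and \emph{keys} $\Lk_\alpha:\Lk_\nu\Rightarrow\Lk_\mu$ for $\alpha:\mu\Rightarrow\nu$.
\item On each $\C_m$, a CwF $\Tm_m\to\Ty_m$ with unit, $\Sigma$- and $\Pi$-types satisfying $\beta$ and $\eta$, and intensional identity types with the usual eliminator and its $\beta$ law.
\item\label{it:dra} For each $\mu:n\to m$ a dependent right adjoint, that is, a pullback of presheaves on $\C_m$
\[
\begin{tikzcd}
\Lk_\mu^*\Tm_n \ar[r,"\shut"]\ar[d] & \Tm_m\ar[d]\\
\Lk_\mu^*\Ty_n \ar[r,"\R_\mu"'] & \Ty_m.
\end{tikzcd}
\]
We write $\open$ for the fibrewise inverse of $\shut$.
\item\label{it:ax} Terms of $\isContr(H)\triangleq\Sigma x{:}H.\,\Pi y{:}H.\,\Id(x,y)$, stable under substitution, for the following types $H$ over $\Gamma$:
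\begin{description}
\item[(Ext)] $\Pi x{:}A.\,\Sigma y{:}B.\,\Id(f\,x,y)$, given $\Gamma\vdash f:\Pi x{:}A.\,B$;
\item[(Lex)] $\R_\mu(\Sigma y{:}A.\,\Id(a,y))$, given $\Lk_\mu\Gamma\vdash a:A$;
\item[(Inv)] $\Sigma x{:}\R_\mu A.\,\Id(\shut((\open\,x)[\Lk_\alpha]),b)$, given a marked non-identity $\alpha:\mu\Rightarrow\nu$, a type $\Lk_\mu\Gamma\vdash A$, and $\Gamma\vdash b:\R_\nu(A[\Lk_\alpha])$.
\end{description}
\end{enumerate}
If $\M$ is decomposable we ask for (\ref{it:dra}) and (Lex) only for letters, and obtain the squares for words by pasting. The category $\Mod(\M)$ has as morphisms the maps that preserve all this structure strictly.
\end{definition}

The axiom (Ext) is a standard form of function extensionality. (Lex) says that $\R_\mu$ preserves identity types, and (Inv) that a marked 2-cell induces an equivalence of modal types. Models are the algebras of a generalised algebraic theory. So $\Mod(\M)$ has limits, computed sort by sort, and an initial object, which is the Fitch-style calculus with explicit substitutions.

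Taking nerves makes $\M$ a category enriched in marked simplicial sets. We write $\Fun(\M,\Cat_\infty)$ for the $\infty$-category presented by the projective model structure on enriched functors from $\M$ to marked simplicial sets. This is the usual $\infty$-category of homotopy coherent diagrams \citep[Sections A.3.3 and A.3.4]{htt}. A fibrant object is a family of $\infty$-categories $\N_m$ with a strictly associative and unital action $\M(n,m)\times\N_n\to\N_m$, under which marked 2-cells act as equivalences.

Let $\M^\flat$ be $\M$ with only identities marked. Then $\Fun(\M,\Cat_\infty)$ is the full subcategory of $\Fun(\M^\flat,\Cat_\infty)$ on the diagrams that invert the marked 2-cells. Indeed, on such a diagram the left adjoint to restriction only marks edges that are already equivalences.

\begin{definition}[\textbf{diagram}]
The subcategory $\LCC(\M)\subseteq\Fun(\M,\Cat_\infty)$ has as objects those $\N$ for which every $\N_m$ is locally cartesian closed and every $\N_\mu:\N_n\to\N_m$ is left exact. Its morphisms are those whose components preserve finite limits and dependent products.
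\end{definition}

Finite limits in $\LCC(\M)$ exist and are computed in $\Cat_\infty$ at each mode. To compare models with diagrams we use the $\infty$-categorical form of a notion of \citet{joyal}.

\begin{definition}[\textbf{$\pi$-clan}]
A \define{$\pi$-clan} is an $\infty$-category with a terminal object $1$ and a class of maps, called \emph{fibrations}, such that:
\begin{enumerate}
\item equivalences and maps to $1$ are fibrations, and fibrations compose;
\item the pullback of a fibration along any map exists and is a fibration;
\item for fibrations $B\to A\to V$ there is a fibration $\Pi_AB\to V$ with $\Map_V(X,\Pi_AB)\simeq\Map_A(X\times_VA,B)$, naturally in an arbitrary $X\to V$.
\end{enumerate}
A functor is \define{exact} if it preserves the terminal object, fibrations, and pullbacks of fibrations.
\end{definition}

A locally cartesian closed $\infty$-category is a $\pi$-clan in which all maps are fibrations. In any $\pi$-clan, $\Pi_A$ takes a fibration $B'\to B$ to a fibration, because $\Pi_AB'\to\Pi_AB$ is a dependent product of the pullback of $B'$ along evaluation.

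\subsection{The diagram of a model}

Let $Z$ be a model. We define a category $\K_m=\K_m(Z)$ of closed types. An object is a pair $(\mu,A)$ with $\mu:n\to m$ and $A\in\Ty_n(\top)$. It determines the presheaf
\[
  y(\mu,A)\triangleq\C_n(\Lk_\mu-,\top.A)
\]
on $\C_m$, which is represented by $\top.\R_\mu(A[!])$. Morphisms are maps between these presheaves. Thus every object is isomorphic to one of the form $(\id,A)$, which we write as $A$. The extra objects make $\K$ a strict 2-functor $\M\to\Cat$, with $\R_\rho(\mu,A)\triangleq(\rho\mu,A)$ and
\begin{equation}
\label{eq:yR}
  y\R_\rho=\Lk_\rho^*\,y,\qquad y\R_\alpha=\Lk_\alpha^*\,y .
\end{equation}
By the Yoneda lemma a morphism of $\K_m$ is a term, and the action of $\M$ on morphisms is expressed by the operations of Definition~\ref{def:model}. So $\K(Z)$ is strictly functorial in $Z$.

Call a map of $\K_m$ a fibration if its image under $y$ is a pullback of $\Tm_m\to\Ty_m$. The unit, $\Sigma$- and $\Pi$-types make $\K_m$ a $\pi$-clan. Each $\R_\mu$ is exact, by \eqref{eq:yR} and Definition~\ref{def:model}(\ref{it:dra}). Identity types give path objects $A^I\triangleq\Sigma x,y{:}A.\,\Id(x,y)$, and hence a notion of homotopy. Let $j:\K_m\to Z_{\infty,m}$ be the $\infty$-categorical localisation at the homotopy equivalences. We use the following known facts, which do not involve modalities.
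\begin{description}
\item[(F1)] $\K_m$ is a category of fibrant objects \citep{akl}. The homotopy category of $Z_{\infty,m}$ is $\K_m$ modulo homotopy \citep{joyal}. The display of $B$ is a homotopy equivalence if and only if $\isContr(B)$ has a term \citep[Chapter 4]{hottbook}.
\item[(F2)] $Z_{\infty,m}$ has finite limits, $j$ is exact, and every map into $jA$ is equivalent over $jA$ to the image of a fibration. An exact functor that preserves homotopy equivalences induces a left exact functor \citep[Section 7.5 and Corollary 7.6.13]{cisinski}.
\item[(F3)] $Z_{\infty,m}$ is locally cartesian closed, and $j$ preserves dependent products of fibrations along fibrations (\citealp{kapulkin}; \citealp[Proposition 7.6.16]{cisinski}).
\end{description}

\begin{lemma}
The assignment $Z\mapsto Z_\infty$ is a functor $\Mod(\M)\to\LCC(\M)$ that preserves the terminal object.
\end{lemma}
\begin{proof}
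The functor $\R_\mu$ takes the first projection $A^I\to A$ to the display of $\R_\mu(\Sigma y{:}A.\,\Id(\open\,x,y))$ over $x:\R_\mu A$. By (Lex) this is a homotopy equivalence. The two projections $A^I\to A$ have a common section, so $j\R_\mu$ sends homotopic maps to homotopic maps. Hence $\R_\mu$ preserves homotopy equivalences.

For marked $\alpha$, the component of $\R_\alpha$ at $A$ is $x\mapsto\shut((\open\,x)[\Lk_\alpha])$, which is a homotopy equivalence by (Inv). So $\K(Z)$, with its homotopy equivalences marked, is an enriched functor on $\M$. We let $j:\K(Z)\to Z_\infty$ be its functorial fibrant replacement. By (F2) and (F3) this defines a functor into $\LCC(\M)$. For the terminal model, each $\K_m$ is non-empty and all its hom-sets are singletons.
\end{proof}

A morphism of models is a \define{weak equivalence} if $(-)_\infty$ sends it to an equivalence. By \citet[Theorem 7.6.11]{cisinski}, this means that at each mode it induces an equivalence between the homotopy categories of closed types.

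\begin{theorem}[Internal language]
\label{thm:main}
If $\M$ is decomposable, then $(-)_\infty:\Mod(\M)\to\LCC(\M)$ exhibits $\LCC(\M)$ as the localisation of $\Mod(\M)$ at the weak equivalences.
\end{theorem}

The proof occupies the next two sections.

\section{A criterion for localisation}
\label{sec:criterion}

Let $q:\A\to\B$ be a functor of $\infty$-categories. For $b\in\B$, let $\A_b\subseteq(b\downarrow q)$ be the full subcategory on the pairs $(a,\,b\to qa)$ whose second component is an equivalence.

\begin{definition}
The functor $q$ is \define{resolving} if, for all $b\in\B$ and $z\in(b\downarrow q)$, the $\infty$-categories $\A_b$ and $\A_b/z\triangleq\A_b\times_{(b\downarrow q)}(b\downarrow q)_{/z}$ are weakly contractible.
\end{definition}

The condition is inherited when we restrict $q$ over a full subcategory of $\B$ that is closed under equivalence.

\begin{lemma}
\label{lem:resolving}
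If $q$ is resolving, then $q^*:\Psh(\B)\to\Psh(\A)$ is fully faithful and preserves dependent products, and $q$ is the localisation of $\A$ at the maps that it inverts.
\end{lemma}
\begin{proof}
By Quillen's Theorem A \citep[Theorem 4.1.3.1]{htt}, the inclusion $\A_b^\op\to(b\downarrow q)^\op$ is cofinal. So the left adjoint of $q^*$ is given by
\begin{equation}
\label{eq:lan}
  (q_!X)(b)\simeq\colim_{a\in\A_b^\op}X(a).
\end{equation}
Since $\A_b$ is weakly contractible, the counit $q_!q^*\to\id$ is an equivalence. For the same reason the unit $X\to q^*q_!X$ is an equivalence whenever $X$ inverts the class $W$ of maps inverted by $q$. Thus $\A[W^{-1}]\to\B$ induces an equivalence on presheaves, and so is fully faithful. It is essentially surjective because each $\A_b$ is non-empty.

Passing to left adjoints, $q^*$ preserves dependent products along $A\to V$ if and only if the map $q_!(X\times_{q^*V}q^*A)\to q_!X\times_VA$ is an equivalence for every $X\to q^*V$. This follows from \eqref{eq:lan}, because colimits of spaces are stable under pullback.
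\end{proof}

Call a morphism of $\A$ \define{sharp} if its pullback along every map exists and is preserved by $q$.

\begin{lemma}
\label{lem:criterion}
Suppose that $\A$ has a terminal object preserved by $q$, and that every map $b\to qa$ is equivalent over $qa$ to the image of a sharp morphism $a'\to a$. Then $q$ is resolving.
\end{lemma}
\begin{proof}
Fix $b$ and put $\mathcal{E}=(b\downarrow q)$. Then $\mathcal{E}$ has a terminal object. By hypothesis, every $z\in\mathcal{E}$ receives a map $z'\to z$ with $z'\in\A_b$ that lies over a sharp morphism. Such a map has all pullbacks in $\mathcal{E}$, since $\B_{b/}\to\B$ creates limits.

We claim that every diagram $U:D\to\mathcal{E}$ on a finite poset receives a map from a diagram with values in $\A_b$. For $d\in D$ and $z\in\mathcal{E}$, the right Kan extension $d_*z$ has value $z$ at the elements $\leq d$ and is terminal elsewhere. Choose $z'\to U_d$ as above and replace $U$ by $U\times_{d_*U_d}d_*z'$. The new diagram has value $z'$ at $d$, and is unchanged at elements that are not $\leq d$. Doing this once for each $d$, with larger elements treated before smaller ones, proves the claim.

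Now let $z\in\mathcal{E}$ and choose $z'\to z$ as above; in particular $\A_b/z$ is non-empty. Given $V:D\to\A_b/z$, apply the claim to $U=V\times_zz'$ to obtain $U'\to U$. The transformations $V\leftarrow U'\to z'$ show that $V$ is null-homotopic. Every map from a sphere to the classifying space of $\A_b/z$ is represented on an iterated barycentric subdivision of the boundary of a simplex, which is the nerve of a finite poset. So $\A_b/z$ is weakly contractible. Taking $z$ terminal gives the same for $\A_b$.
\end{proof}

\section{A general construction of models}
\label{sec:construction}

Throughout this section $\M$ is decomposable. We fix a model $Z$, with $\K=\K(Z)$, and a morphism $u:\N\to Z_\infty$ in $\LCC(\M)$. Our aim is to present $u$ by a sharp morphism of models $\pi:Z'\to Z$.

Represent $u$ by a projective fibration. Form the strict pullback of simplicial sets with an action of $\M^\flat$
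\[
\begin{tikzcd}
\G\ar[r,"r"]\ar[d,"p"'] & \N\ar[d,"u"]\\
\K\ar[r,"j"'] & Z_\infty .
\end{tikzcd}
\]
It is also a pullback in $\Fun(\M^\flat,\Cat_\infty)$. An object of $\G_m$ is a closed type of $Z$ with a lift to $\N_m$. Call a map of $\G_m$ a fibration if its image under $p$ is one. Both $j$ and $u$ are exact and preserve dependent products, and mapping spaces in $\G_m$ are pullbacks of mapping spaces. Hence $\G_m$ is a $\pi$-clan, $p$ and $r$ are exact and preserve dependent products, and each $\R_\mu:\G_n\to\G_m$ is exact.

We first replace $\G$ by a diagram $\K'$ of ordinary $\pi$-clans, and then turn $\K'$ into a model. Both steps require contexts on which locks can act.

\subsection{Contexts over a clan}

In this subsection $\G$ is any small $\pi$-clan with an exact functor $p:\G\to\K_m$, and $\kappa$ is an uncountable regular cardinal larger than the sizes of $\G$ and $Z$. A \emph{point} of $\G$ is a functor $t:\G\to\Sp$ with $\kappa$-small values that preserves the terminal object and pullbacks of fibrations. Each $\Gamma\in\C_m$ gives a set-valued point $[\Gamma]\triangleq y(p-)(\Gamma)$.

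\begin{definition}
The $\infty$-category $\Ctx(\G)$ has as objects the triples $(\Gamma,t,\theta)$, where $\Gamma\in\C_m$, $t$ is a point, and $\theta:t\to[\Gamma]$. A morphism $(\Delta,s,\theta')\to(\Gamma,t,\theta)$ is a map $\delta:\Delta\to\Gamma$ with a transformation $t\to s$ over $[\delta]:[\Gamma]\to[\Delta]$.
\end{definition}

We usually omit $\theta$. For $G\in\G$ and $C\in\K_m$, define presheaves on $\Ctx(\G)$ by
\[
  hG(\Gamma,t)\triangleq t(G),\qquad YC(\Gamma,t)\triangleq yC(\Gamma).
\]
The maps $\theta$ assemble into a transformation $hG\to YpG$.

\begin{lemma}
\label{lem:ctx}
\leavevmode
\begin{enumerate}
\item The presheaf $hG$ is represented by $(|pG|,\Map(G,-))$, where $|pG|$ represents $ypG$. The functor $h$ is fully faithful and preserves the terminal object and pullbacks of fibrations, and $\Map(hG,YC)\simeq\K_m(pG,C)$.
\item Let $A\to V$ be a fibration and $v\in hV(\Gamma,t)$. Let $\Gamma.A$ be any context representing the pullback of $ypA\to ypV$ along $\theta v$. Then the pullback of $hA\to hV$ along $v$ is represented by an object of the form $(\Gamma.A,t.A)$.
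\item The functor $h$ preserves dependent products of fibrations along fibrations.
\end{enumerate}
If $\G$ is an ordinary category, the same holds for the ordinary category $\Ctx_0(\G)$ defined using set-valued points.
\end{lemma}
\begin{proof}
(1) A map $(\Delta,s)\to(|pG|,\Map(G,-))$ consists of $\delta:\Delta\to|pG|$ and $x\in s(G)$ with $\theta x=\delta$. So it is just an element of $s(G)$. The other claims follow from the Yoneda lemma and the definition of a point.

(2) Let $t_v:\G_{/V}\to\Sp$ send $X$ to the fibre of $t(X)\to t(V)$ over $v$, and let $I$ be its $\infty$-category of elements. This has a terminal object $(V,v)$, and $t_v\simeq\colim_{X\in I^\op}\Map_V(X,-)$. Since $t(D)\simeq t_v(V\times D)$, we also have $t\simeq\colim_{X\in I^\op}\Map(X,-)$. Put
\[
  t.A\triangleq\colim_{X\in I^\op}\Map(X\times_VA,-),
  \qquad\text{so that}\qquad
  (t.A)(D)\simeq t_v(\Pi_A(A\times D)).
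\]
The second formula shows that $t.A$ is a point, and that it is set-valued if $t$ is. The first shows that, for every point $s$,
\begin{equation}
\label{eq:ext}
  \Map(t.A,s)\;\simeq\;\lim_{X\in I}\,s(X)\times_{s(V)}s(A)\;\simeq\;\Map(t,s)\times_{s(V)}s(A).
\end{equation}
With $s=[\Gamma.A]$, the composite $t\to[\Gamma]\to[\Gamma.A]$ and the generic element of $A$ define the structure map $t.A\to[\Gamma.A]$.

Now apply \eqref{eq:ext} to both $s$ and $[\Delta]$. A map $(\Delta,s)\to(\Gamma.A,t.A)$ is then seen to consist of a map $(\Delta,s)\to(\Gamma,t)$ together with elements $a\in s(A)$ and $a_0\in[\Delta](A)$ over the images of $v$, such that $\theta a=a_0$. As $a_0$ is determined by $a$, this is the required universal property.

(3) Let $B\to A\to V$ be fibrations. By (2), the fibre of $\Pi_{hA}hB$ over $v$ is the fibre of $(t.A)(B)\to(t.A)(A)$ over the generic element. The pullback of the fibration $\Pi_A(A\times B)\to\Pi_A(A\times A)$ along the section that names the identity is $\Pi_AB$, and $t$ preserves this pullback. So evaluation identifies the fibre with $t_v(\Pi_AB)$.
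\end{proof}

\subsection{A strict site}

We return to the diagram $\G$ above. We now replace the $\infty$-categories $\Ctx(\G_m)$ by ordinary categories on which locks and keys act strictly.

\begin{lemma}
\label{lem:S}
There are a strict 2-functor $\bS:\M\to\Cat$ and a map $e:\bS\to\G$, commuting strictly with the actions, such that each $e_m$ is the localisation of $\bS_m$ at the maps that it inverts.
\end{lemma}
\begin{proof}
For an $l$-simplex $x$ of some $\G_k$, let $J^x$ be the 2-functor $\M(k,-)\times[l]$. By the enriched Yoneda lemma, $x$ corresponds to a map $x_*:J^x\to\G$. Let $\J$ be the category whose objects are all such simplices, and whose morphisms $x\to x'$ are the 2-natural transformations $J^x\to J^{x'}$ over $\G$.

Let $\bS_m\to\J$ be the Grothendieck opfibration of $x\mapsto J^x_m$. This is strictly 2-functorial in $m$. A chain $(x_0,i_0)\to\cdots\to(x_l,i_l)$ in $\bS_m$ pushes forward to a chain in $J_m^{x_l}$, and we define $e$ by applying $(x_l)_*$ to it. This map is simplicial and commutes with the actions.

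The localisation of $\bS_m$ at its cocartesian arrows is $\colim_xJ^x_m$ in $\Cat_\infty$ \citep[Section 3.2.5 and Corollary 3.3.4.3]{htt}, and $e_m$ corresponds to the cocone $(x_*)$. We must show that this cocone is a colimit. The colimit-preserving functor $\Psh(\Delta)\to\Cat_\infty$ extending $[l]\mapsto[l]$ sends a simplicial set to the $\infty$-category that it presents \citep{jt}. So it suffices to check that the cocone is a colimit of spaces in each simplicial degree. An $l$-simplex of $J^x_m$ is a 2-natural transformation $\M(m,-)\times[l]\to J^x$. Hence in degree $l$ the diagram is $\coprod_{z\in(\G_m)_l}\J(z,-)$, and its colimit is $(\G_m)_l$.
\end{proof}

Enlarge $\kappa$ so that, for all $m$, it exceeds the sizes of $\G_m$ and $\bS_m$, and the factorisations of the injective model structure on $\Fun(\bS_m,\sSet)$ preserve $\kappa$-small objects. This is possible by \citet[Proposition 2.3]{dugger}. Let $\sSet_\kappa$ be a skeleton of the $\kappa$-small simplicial sets. Every functor $\bS_m\to\Sp$ with $\kappa$-small values is a $\kappa$-small colimit of corepresentables, so it is presented by a functor into $\sSet_\kappa$.

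Let $\T^0_m$ be the category of triples $(\Gamma,\tau,\theta)$, where $\Gamma\in\C_m$, the functor $\tau:\bS_m\to\sSet_\kappa$ presents $t\circ e$ for some point $t$ of $\G_m$, and $\theta:\tau\to[\Gamma]\circ e$ is a strict natural transformation. Morphisms are defined as in $\Ctx(\G_m)$, but strictly. By \eqref{eq:yR}, the formulas
\begin{equation}
\label{eq:lock}
  \Lk_\mu(\Gamma,\tau,\theta)\triangleq(\Lk_\mu\Gamma,\ \tau\R_\mu,\ \theta\R_\mu),
  \qquad
  \Lk_\alpha\triangleq(\Lk_\alpha,\ \tau\R_\alpha)
\end{equation}
make $\T^0$ a strict 2-functor $\M^\coop\to\Cat$. Here $t\R_\mu$ is a point because $\R_\mu$ is exact. Restriction along $e$ is fully faithful, so there is a functor $\T^0_m\to\Ctx(\G_m)$ sending $\tau$ to $t$.

\begin{lemma}
\label{lem:T0}
The functor $\T^0_m\to\Ctx(\G_m)$ is resolving.
\end{lemma}
\begin{proof}
It is the restriction, over a full subcategory, of the analogous functor in which $\tau$ and $t$ range over all functors on $\bS_m$ with $\kappa$-small values. That functor is a map of cartesian fibrations over $\C_m$, with reindexing given by composing $\theta$ with $[\delta]$. If $b$ lies over $\Delta$, we may therefore compute $\A_b$ and $\A_b/z$ in the fibres over $\Delta$, after reindexing $z$. So it suffices to treat each fibre.

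On the fibres over $\Delta$ we have the opposite of the functor from strict diagrams over $[\Delta]e$ to coherent diagrams over $[\Delta]e$. This preserves the initial object and pushouts along monomorphisms. The injective model structure presents $\Fun(\bS_m,\Sp)$ \citep[Proposition 4.2.4.4]{htt}, and all its objects are cofibrant. So every coherent map out of a strict diagram is presented by a monomorphism over $[\Delta]e$. By the choice of $\kappa$, its codomain can be taken $\kappa$-small. Now apply Lemma~\ref{lem:criterion}.
\end{proof}

Restriction along the locks of $\T^0$ need not preserve injective fibrations of simplicial presheaves. The next lemma repairs this. It is the only essential use of decomposability.

\begin{lemma}
\label{lem:history}
There are a strict 2-functor $\T:\M^\coop\to\Cat$ and a 2-natural transformation $\T\to\T^0$ with resolving components, such that each
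\[
  \Lk_\mu^*:\Fun(\T_n^\op,\sSet)\to\Fun(\T_m^\op,\sSet)
\]
is right Quillen for the injective model structures.
\end{lemma}
\begin{proof}
A \emph{history} $\xi$ at mode $m$ consists of a word $w=\mu_1\cdots\mu_k$ of letters $\mu_i:m_i\to m_{i-1}$ with $m_k=m$, objects $\xi_i\in\T^0_{m_i}$ for $0\leq i\leq k$, and maps $d_i:\xi_i\to\Lk_{\mu_i}\xi_{i-1}$. For $i\leq l$, write $w(i,l]=\mu_{i+1}\cdots\mu_l$, and let $d_{i,l}:\xi_l\to\Lk_{w(i,l]}\xi_i$ be the composite. Write $\xi_{\leq i}$ for the history truncated at $i$.

A morphism $\xi'\to\xi$ consists of indices $0\leq c_0\leq\cdots\leq c_k=k'$, 2-cells $\alpha_i:\mu_i\Rightarrow w'(c_{i-1},c_i]$, and maps $f_i:\xi'_{c_i}\to\xi_i$, such that
\begin{equation}
\label{eq:hist}
  d_i\circ f_i=\Lk_{\mu_i}f_{i-1}\circ\Lk_{\alpha_i}\circ d'_{c_{i-1},c_i}\qquad(1\leq i\leq k).
\end{equation}
Its composite with $(c',\alpha',f'):\xi''\to\xi'$ has indices $c'_{c_i}$, 2-cells $(\alpha'_{c_{i-1}+1}*\cdots*\alpha'_{c_i})\circ\alpha_i$, and maps $f_i\circ f'_{c_i}$. Equation~\eqref{eq:hist} for the composite follows by pasting. This defines the category $\T_m$. The functor $\T_m\to\T^0_m$ takes the last object $\xi_k$.

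For a letter $\mu$, the history $\Lk_\mu\xi$ is obtained by appending the letter $\mu$, the object $\Lk_\mu\xi_k$, and the identity map. On morphisms, $\Lk_\mu$ appends $k'+1$, $\id_\mu$ and $\Lk_\mu f_k$. Locks for words are defined by iteration. Given $\alpha:\nu_1\cdots\nu_l\Rightarrow v$, with the $\nu_i$ letters, decompose it into 2-cells $\alpha_i:\nu_i\Rightarrow v_i$. Its key at $\xi$ is the identity on the first $k+1$ positions. At position $k+i$ it has as index the end of $v_i$, as 2-cell $\alpha_i$, and as map the key of $\alpha_1*\cdots*\alpha_i$ at $\xi_k$. This is natural in $\xi$ because the keys of $\T^0$ are natural. It respects vertical and horizontal composition because decompositions are unique. So $\T$ is a strict 2-functor, and $\T\to\T^0$ is 2-natural.

The functor $\T_m\to\T^0_m$ is a Grothendieck fibration. The cartesian lift of $f:\zeta\to\xi_k$ replaces $\xi_k$ by $\zeta$ and, if $k>0$, replaces $d_k$ by $d_kf$. The fibre over $\zeta$ has a terminal object, the history of length $0$. Thus every $\A_b$ and $\A_b/z$ has a terminal object, and the functor is resolving.

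Finally, let $\mu$ be a letter. In a morphism $\xi'\to\Lk_\mu\xi$, the last map is determined by \eqref{eq:hist}. Hence, naturally in $\xi$,
\[
  \T_n(\xi',\Lk_\mu\xi)\;\cong\coprod_{c\leq k',\ \alpha:\mu\Rightarrow w'(c,k']}\T_m(\xi'_{\leq c},\xi).
\]
The left adjoint of $\Lk_\mu^*$ therefore sends $X$ to the presheaf $\xi'\mapsto\coprod_{c,\alpha}X(\xi'_{\leq c})$. It preserves monomorphisms and pointwise weak equivalences, so it is left Quillen. The case of words follows by composition.
\end{proof}

\subsection{Gluing}

Let $q:\T_m\to\T_m^0\to\Ctx(\G_m)$ be the composite. By Lemmas~\ref{lem:resolving}, \ref{lem:T0} and~\ref{lem:history}, $q^*$ is fully faithful and preserves dependent products.

Let $\E_m=\Fun(\T_m^\op,\sSet)$, with the injective model structure. It is proper, its cofibrations are the monomorphisms, and it presents $\Psh(\T_m)$. With $\R_\mu\triangleq\Lk_\mu^*$, these categories form a strict 2-functor on $\M$. We write $Y:\K_m\to\E_m$ also for $q^*Y$. It is 2-natural by \eqref{eq:yR}, and it preserves the terminal object and pullbacks of fibrations. Its values are discrete. Any map between discrete simplicial presheaves is an injective fibration, since acyclic cofibrations are invertible on $\pi_0$.

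Let $\Gl_m=(\E_m\downarrow Y)$. An object $A$ consists of $PA\in\K_m$ and a map $\ul A\to YPA$ in $\E_m$. Call $A\to V$ a fibration if $PA\to PV$ is a fibration and
\[
  \ul A\to\ul V\times_{YPV}YPA
\]
is an injective fibration. Then $\ul A\to\ul V$ is an injective fibration too. Let $\Gl^\infty_m=(\Psh(\T_m)\downarrow Y)$ be the corresponding comma $\infty$-category. Precomposition gives it a strict action of $\M^\flat$. Postcomposition with a fixed localisation functor $\sSet\to\Sp$ gives a map $\Gl\to\Gl^\infty$ over $\K$ that commutes strictly with the actions.

For $s\in\bS_m$, evaluation $\tau\mapsto\tau(s)$ defines an object of $\E_m$ over $Ypes$. By \eqref{eq:lock}, this gives a 2-natural map $\bS\to\Gl$ over $\K$. Its composite to $\Gl^\infty$ inverts every map that $e$ inverts. By Lemma~\ref{lem:S} it therefore induces a morphism
\[
  \widehat{(-)}:\G\to\Gl^\infty,\qquad \widehat G=(pG,\ q^*hG\to YpG),
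\]
over $\K$ in $\Fun(\M^\flat,\Cat_\infty)$. Its components are fully faithful. Indeed, by Lemma~\ref{lem:ctx}(1) and full faithfulness of $q^*$,
\[
  \Map(\widehat G,\widehat{G'})\simeq\K_m(pG,pG')\times_{\Map(hG,YpG')}\Map(hG,hG')\simeq\Map(G,G').
\]

Let $\K'_m\subseteq\Gl_m$ be the full subcategory on those $A$ such that $\ul A\to YPA$ is an injective fibration and $A$ is equivalent in $\Gl^\infty_m$ to some $\widehat G$. By Lemma~\ref{lem:history} these subcategories are closed under the $\R_\mu$. Inverting $\widehat{(-)}$ on its essential image, we obtain a morphism
\[
  g:\K'\to\G
\]
over $\K$ in $\Fun(\M^\flat,\Cat_\infty)$.

\begin{lemma}
\label{lem:glue}
\leavevmode
\begin{enumerate}
\item Each $\K'_m$ is a $\pi$-clan and each $\R_\mu$ is exact. The functors $P$ and $g$ are exact and preserve dependent products, and $P$ is an isofibration.
\item Let $V\in\K'_m$, and let $G\to gV$ lie over a fibration $f$ of $\K_m$ with codomain $PV$. Then there is a fibration $A\to V$ in $\K'_m$ lying over $f$, with $gA\simeq G$ over $gV$ and over $f$.
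\item Consider a lifting problem in $\K'_m$ of a split monomorphism $i:W\to W'$ against a fibration $f:A\to V$. Every solution of its image in $\G_m$ is homotopic to the image of a solution in $\K'_m$. The same holds for the problem of lifting a map $W'\to V$ along $f$.
\item In (3), suppose that $rg$ inverts $i$ or $f$. Then every solution of the image of the problem in $\K_m$ lifts to a solution in $\K'_m$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The terminal object and pullbacks of fibrations in $\Gl_m$ are computed componentwise. These pullbacks are homotopy pullbacks in $\E_m$, and $q^*h$ preserves the corresponding limits. So $\K'_m$ is closed under them, and $P$ and $g$ preserve them. Exactness of $\R_\mu$ follows from Lemma~\ref{lem:history}. Isomorphisms lift along $P$ by composition.

Let $B\to A\to V$ be fibrations in $\K'_m$. Write $\Pi_{\ul A}$ for the dependent product along $\ul A\to\ul V$ in $\E_m$, and put
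\[
  Q\triangleq\ul V\times_{YPV}Y(\Pi_{PA}PB),\qquad
  Q'\triangleq\Pi_{\ul A}(\ul A\times_{YPA}YPB).
\]
Evaluation gives a map $Q\to Q'$ over $\ul V$. As usual in gluing, the dependent product in $\Gl_m$ is
\begin{equation}
\label{eq:gluedpi}
  \bigl(\Pi_{PA}PB,\ \ Q\times_{Q'}\Pi_{\ul A}\ul B\bigr).
\end{equation}
Pullback along the fibration $\ul A\to\ul V$ preserves monomorphisms and weak equivalences. So $\Pi_{\ul A}$ is right Quillen and presents the dependent product in $\Psh(\T_m)$. In particular $\Pi_{\ul A}\ul B\to Q'$ is a fibration. Hence the map from \eqref{eq:gluedpi} to $V$ is a fibration, and the pullback in \eqref{eq:gluedpi} is a homotopy pullback.

Since $q^*$ preserves dependent products, $Q\to Q'$ presents the restriction along $q$ of the analogous map of presheaves on $\Ctx(\G_m)$. By Lemma~\ref{lem:ctx}(2), each fibre of that map over $hgV$ is the bijection between terms of a $\Pi$-type over $\Gamma$ and terms of its codomain over the extension of $\Gamma$. So $Q\to Q'$ is a weak equivalence. By Lemma~\ref{lem:ctx}(3), $\Pi_{\ul A}\ul B$ presents $q^*h(\Pi_{gA}gB)$. Therefore the map from $\widehat{\Pi_{gA}gB}$ to \eqref{eq:gluedpi} induced by evaluation is an equivalence. So \eqref{eq:gluedpi} lies in $\K'_m$ and is preserved by $g$.

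(2) Present the map $q^*hG\to\ul V\times_{YPV}YpG$ by an injective fibration with the same codomain.

(3) A solution in $\Gl^\infty_m$ consists of a solution $d$ in $\K_m$ and a solution in $\Psh(\T_m)$ of the resulting problem
\[
\begin{tikzcd}
\ul W\ar[r]\ar[d] & \ul A\ar[d]\\
\ul{W'}\ar[r] & \ul V\times_{YPV}YPA,
\end{tikzcd}
\]
whose bottom map is defined using $d$. Here the left map is a cofibration between cofibrant objects, and the right map is a fibration between fibrant objects. So every coherent solution is homotopic to a strict one. For the second statement, replace $\ul W$ by the empty presheaf.

(4) The space of solutions in $\G_m$ is the pullback of those in $\K_m$, $Z_{\infty,m}$ and $\N_m$. The last two are contractible by hypothesis. Now apply (3).
\end{proof}

The categories $\K'_m$ are large. We replace them by small full subcategories for which the lemma still holds. Start from the terminal objects, and close in $\omega$ steps under the $\R_\mu$ and under chosen pullbacks of fibrations, dependent products, lifts of isomorphisms, and solutions to (2). Each step adds only a set of objects. Parts (3) and (4) persist by fullness.

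\subsection{Local universes}

We now define the model $Z'$, by a relative form of the construction of \citet{lw}. Its contexts are $\C'_m\triangleq\Ctx_0(\K'_m)$, formed using $P$, with points taking values in a skeleton of the $\kappa$-small sets. Locks and keys are given by the formulas \eqref{eq:lock}. From now on $h$ denotes the functor of Lemma~\ref{lem:ctx} from $\K'_m$ to presheaves on $\C'_m$. It satisfies $h\R_\mu=\Lk_\mu^*h$.

A \emph{local universe} $U$ at mode $m$ is a fibration $E_U\to V_U$ in $\K'_m$, together with a pullback square from $yPE_U\to yPV_U$ to $\Tm_m\to\Ty_m$. We set
\[
  \Ty'_m\triangleq\coprod_UhV_U,\qquad \Tm'_m\triangleq\coprod_UhE_U .
\]
The projection $\pi:Z'\to Z$ sends $(\Gamma,t,\theta)$ to $\Gamma$. On types and terms it is $\theta$ followed by the square of the local universe.

\begin{lemma}
\label{lem:model}
These data extend to a model $Z'$ and a morphism of models $\pi:Z'\to Z$.
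\end{lemma}
\begin{proof}
Locks and keys commute with $\pi$ by definition. Lemma~\ref{lem:ctx} provides a terminal context and comprehensions, whose first components we choose to be those of $Z$.

Each $hV$ is representable, so we may treat it as a context. A type over $hV$ has as its display the image of a fibration $E\to V$, and its terms are the sections of that fibration. Conversely, suppose we are given a fibration $E\to V$ and an identification of $PE\to PV$ with the display of a type $B$ of $Z$. These data form a local universe, and so define a type over $hV$ that $\pi$ sends to $B$.

For a letter $\mu$ and a local universe $U$, apply $\Lk_\mu^*$ to the square of $U$ and paste with the square of Definition~\ref{def:model}(\ref{it:dra}). This makes $\R_\mu E_U\to\R_\mu V_U$ a local universe $\R_\mu U$. We have $\Lk_\mu^*\Ty'_n=\coprod_Uh\R_\mu V_U$, and similarly for terms. Mapping the summand of $U$ identically onto that of $\R_\mu U$ gives a dependent right adjoint preserved by $\pi$.

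For each remaining rule, the presheaf of premises is a coproduct of presheaves $hV$. We see this by induction on the list of premises. Premises under a lock come first, and give $\coprod_Uh\R_\mu V_U$ or $\coprod_Uh\R_\mu E_U$. Over a summand $hV$, the context of the next premise is given by a fibration $V'\to V$. By Lemma~\ref{lem:ctx}, a new type in that context replaces $hV$ by $\coprod_Uh(\Pi_{V'}(V'\times V_U))$. A new term, of a type with display $E\to V'$, replaces $hV$ by $h(\Pi_{V'}E)$. By the Yoneda lemma it thus suffices to define each operation at its generic instances $hV$, over the same operation of $Z$. Stability under substitution is then automatic.

For unit, $\Sigma$- and $\Pi$-types, take identities, composites and dependent products of fibrations in $\K'_m$. Since $P$ preserves these, the term formers of $Z$ identify their images with the displays of the corresponding types of $Z$. Since $h$ preserves them, their universal properties give term formers over those of $Z$, satisfying $\beta$ and $\eta$.

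For identity types the generic instance is $E\times_VE$, for a local universe $E\to V$. The identity type of $Z$ factors the diagonal as $PE\to I\to P(E\times_VE)$, where $j$ inverts the first map. Pair this with the factorisation of the diagonal of $rgE\to rgV$ whose first map is the identity. We obtain a factorisation $gE\to G\to g(E\times_VE)$ in $\G_m$. By Lemma~\ref{lem:glue}(2) and (3), it is realised by a strict factorisation of the diagonal
\[
  E\xrightarrow{\ \refl\ }I'\longrightarrow E\times_VE
\]
over that of $Z$, in which the second map is a fibration and $rg$ inverts $\refl$. A generic instance of the eliminator is a lifting problem of a base change of $\refl$, along a map into $V$, against a fibration. That base change is a split monomorphism inverted by $rg$. So the eliminator of $Z$ lifts, with its $\beta$ law, by Lemma~\ref{lem:glue}(4).

By construction, $rg$ takes the displays of $\Sigma$-, $\Pi$-, identity and modal types to composites, dependent products, diagonals and images under $\N_\mu$, and it takes substitution to pullback. Together with Lemma~\ref{lem:glue}(4) this gives:
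\begin{quote}
$(*)$\quad If $rg$ inverts the display of a type $H$ over $hV$, then it inverts the display of $\isContr(H)$, and every term of $\isContr(\pi H)$ lifts to a term of $\isContr(H)$.
\end{quote}
It remains to check this hypothesis at the generic instances of Definition~\ref{def:model}(\ref{it:ax}). For (Ext), the image of the display is a dependent product of an equivalence. For (Lex), it is a pullback of the image of an equivalence under $\N_\mu$. For (Inv), the generic instance is $\R_\nu E\times_{\R_\nu V}\R_\mu V$, and the image of the display is equivalent to the image of the comparison map from $\R_\mu E$. That is an equivalence because $\N$ inverts $\alpha$.
\end{proof}

\subsection{Sharpness}

A closed type $A$ of $Z'$ is a local universe $U$ with a map $1\to V_U$. Choose a pullback $E_A$ of $E_U$ along this map such that $PE_A=\pi A$, which is possible because $P$ is an isofibration. Then $\top.A$ represents $hE_A$, and so $y(\mu,A)\cong h\R_\mu E_A$. As $h$ is fully faithful, $(\mu,A)\mapsto\R_\mu E_A$ extends to a 2-natural map
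\[
  \Phi:\K(Z')\to\K'
\]
with exact components, such that $P\Phi=\K(\pi)$.

\begin{proposition}
\label{prop:lift}
The map $rg\Phi$ induces an equivalence $Z'_\infty\simeq\N$ over $Z_\infty$, and $\pi$ is sharp for the functor $(-)_\infty$.
\end{proposition}
\begin{proof}
Let $X\to Z$ be any morphism of models, and put $X'=X\times_ZZ'$. The maps $j:\K(X)\to X_\infty$ and $rg\Phi:\K(Z')\to\N$ induce a morphism
\[
  \psi:\K(X')\to X_\infty\times_{Z_\infty}\N
\]
in $\Fun(\M^\flat,\Cat_\infty)$. We show that each $\psi_m$ is the localisation at the homotopy equivalences. The case $X=Z$ then gives the first claim, and the general case gives the second.

The functor $\psi_m$ is exact, so fibrations are sharp for it. Let $A=(A_X,A')$ be a closed type of $X'$, and let $b\to\psi A$ be a map, with components $b_X$ and $b_\N$. By (F2), $b_X\to jA_X$ is presented by a type $B_X$ over $A_X$. Let $B$ be its image in $Z$. Together, $B$ and $b_\N$ define a map $G\to g\Phi A'$ in $\G_m$ over the display of $B$. By Lemma~\ref{lem:glue}(2), this is realised by a fibration, and hence by a type $B'$ over $A'$ with $\pi B'=B$. The display of $(B_X,B')$ presents $b\to\psi A$. By Lemmas~\ref{lem:criterion} and~\ref{lem:resolving}, $\psi_m$ is the localisation at the maps that it inverts.

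The functor $\psi_m$ inverts each $\refl:A\to A^I$, so it inverts homotopy equivalences. Conversely, suppose that it inverts $f$. We may factor $f$ as a homotopy equivalence followed by a fibration, and so assume that $f$ is the display of a type $(B_X,B')$. By (F1), $\isContr(B_X)$ has a term. By $(*)$, its image in $Z$ lifts to a term of $\isContr(B')$. The two form a term of $X'$, so $f$ is a homotopy equivalence.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Proposition~\ref{prop:lift} and Lemmas~\ref{lem:criterion} and~\ref{lem:resolving}.
\end{proof}

\section{Examples}
\label{sec:examples}

\noindent\textbf{One modality}\quad
Let $\M$ have one object, one letter, and only identity 2-cells. A model is a category with a dependent right adjoint in the sense of \citet{dra}, with the type formers of Definition~\ref{def:model} and the axioms (Ext) and (Lex). By Theorem~\ref{thm:main}, these models present exactly the locally cartesian closed $\infty$-categories with a left exact endofunctor. The endofunctor need not have a left adjoint, because the lock takes its values among contexts that need not come from closed types. If $\M$ has no letters, we recover the internal language theorem for locally cartesian closed $\infty$-categories.

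\runin{Comonads}
In the free 2-category containing a comonad $\square$, a 2-cell $\square^k\Rightarrow\square^l$ is a monotone map from the $l$-element ordinal to the $k$-element ordinal. Such a map is uniquely the ordinal sum of its fibres, so this mode theory is decomposable. The resulting calculus is a dependent form of Fitch-style S4 \citep{clouston}. It is the internal language of left exact homotopy coherent comonads. Although such a comonad carries infinitely many coherences, the three strict comonad laws for keys suffice.

\runin{Arbitrary mode theories}
Let $\M$ be any mode theory. Define $\Mt$ to have the same objects, and to have as letters all 1-cells of $\M$. Write $|w|$ for the composite in $\M$ of a word $w$. A 2-cell $(\mu_1,\dots,\mu_k)\Rightarrow w$ is a decomposition $w=w_1\cdots w_k$ with 2-cells $\mu_i\Rightarrow|w_i|$ of $\M$. Horizontal composition is concatenation, and vertical composition is pasting in $\M$. This is the classical 2-category that classifies oplax functors out of $\M$ \citep{gray}. It is decomposable by construction. Composition of words gives a 2-functor $|-|:\Mt\to\M$, and we mark a 2-cell of $\Mt$ when its image is marked.

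\begin{theorem}
\label{thm:all}
For every mode theory $\M$, the $\infty$-category $\LCC(\M)$ is the localisation of $\Mod(\Mt)$ at the weak equivalences.
\end{theorem}
\begin{proof}
The functor $|-|:\Mt(n,m)\to\M(n,m)$ has the section $\mu\mapsto(\mu)$. Both preserve markings, and the 2-cells $(|w|)\Rightarrow w$ given by identities of $\M$ are marked and natural in $w$. So $|-|$ is a homotopy equivalence of marked simplicial sets. Restriction along a weak equivalence of enriched categories is a Quillen equivalence of projective model structures \citep[Proposition A.3.3.8]{htt}. Hence $\Fun(\M,\Cat_\infty)\simeq\Fun(\Mt,\Cat_\infty)$. Since $|-|$ is surjective on objects and 1-cells, this restricts to $\LCC(\M)\simeq\LCC(\Mt)$. Now apply Theorem~\ref{thm:main}.
\end{proof}

The calculus over $\Mt$ has a lock and a dependent right adjoint for each 1-cell of $\M$, and a key for each 2-cell. In place of equations between locks it has keys $\Lk_\nu\Lk_\mu\Gamma\to\Lk_{\mu\nu}\Gamma$ and $\Gamma\to\Lk_{\id}\Gamma$. By (Inv), the induced maps $\R_{\mu\nu}A\to\R_\mu\R_\nu A$ and $\R_\id A\to A$ are equivalences. Theorem~\ref{thm:all} applies, for instance, to the later and constant modalities of guarded recursion together, and to the adjunction $\flat\dashv\sharp$. After a change of universe it applies to any diagram of $\infty$-toposes and geometric morphisms.

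\runin{A diagram with no strict presentation}
Theorem~\ref{thm:main} fails without a hypothesis on $\M$. Let $G$ be the group of order two. Let $\M_0$ have objects $a,b,c$ and non-identity 1-cells $\nu:a\to b$, $\sigma:b\to c$ and $\sigma\nu$. Let its only non-identity 2-cell be an automorphism of $\sigma$, so that $\M_0(b,c)=BG$.

Let $\mathcal{F}\subseteq\Sp$ be the full subcategory of finite groupoids. Define a diagram $\mathcal{D}$ over $\M_0$ by
\[
  \mathcal{F}\xrightarrow{\ \text{constant}\ }\Fun(BG,\mathcal{F})\xrightarrow{\ \text{underlying}\ }\mathcal{F},
\]
with $\M_0(b,c)$ acting by evaluation. Both $\mathcal{F}$ and $\Fun(BG,\mathcal{F})\simeq\mathcal{F}_{/BG}$ are locally cartesian closed, and both functors are left exact. So $\mathcal{D}\in\LCC(\M_0)$.

\begin{proposition}
\label{prop:nogo}
There is no model $Z$ over $\M_0$ with $Z_\infty\simeq\mathcal{D}$.
\end{proposition}
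\begin{proof}
Let $\N\in\LCC(\M_0)$ be fibrant, let $B\in\N_a$, and let $x:1\to\N_\nu B$. Acting on $x$ gives a functor $BG\times\Delta^1\to\N_c$. This is a transformation from a diagram of terminal objects to the constant diagram at $\N_{\sigma\nu}B$. So it determines a map
\[
  \hat x:BG\to\Map(1,\N_{\sigma\nu}B).
\]
Whether $\hat x$ is null-homotopic depends only on the equivalence class of $(B,x)$. The property that every $\hat x$ is null-homotopic is invariant under pointwise equivalences of fibrant diagrams, and hence under equivalence in $\LCC(\M_0)$.

Every $Z_\infty$ has this property. By (F1) we may assume that $x$ is the image of a morphism $1\to\R_\nu B$ of $\K_b$. Then $\hat x$ comes from an ordinary functor $BG\times[1]\to\K_c$. The group acts trivially on $\R_\sigma1$, which is terminal. It acts trivially on $\R_{\sigma\nu}B$, because $\sigma\nu$ has no non-identity 2-cell. So this functor factors through $[1]$, and $\hat x$ is constant.

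In $\mathcal{D}$, a map $x:1\to\mathcal{D}_\nu B$ is a map $BG\to B$, and $\hat x$ is that same map. Take $B=BG$ and $x$ the identity, which is not null-homotopic.
\end{proof}

\begin{remark}
Replacing $\mathcal{F}$ by $\Sp$ gives a diagram of presheaf $\infty$-toposes whose functors have adjoints on both sides. The same proof shows that it is not presented by any strict 2-functor into model categories with cofibrant terminal objects, right Quillen functors and natural transformations. So the obstruction also applies to the type-theoretic model toposes of \citet{shulman19}. By Theorem~\ref{thm:all}, both diagrams are presented by models over $\widetilde{\M_0}$.
\end{remark}

\section{Axioms and universes}
\label{sec:axioms}

Applications of modal type theory usually postulate further constants. We now show that the syntax keeps its universal property when they are added. Let $\M$ be decomposable, and let $\mathsf{Syn}$ be the initial model. Given a model $X$ and a closed type $A$ at mode $m$, let $X[c:A]$ be obtained by freely adjoining a closed term of $A$. Let $X[A\vdash B]$ be obtained by freely adjoining a type over $\top.A$. A \define{theory} is a model obtained from $\mathsf{Syn}$ by finitely many such steps.

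\begin{theorem}
\label{thm:free}
The diagram $\mathsf{Syn}_\infty$ is initial in $\LCC(\M)$. Let $X$ be a theory and $f:X_\infty\to\N$ a morphism in $\LCC(\M)$. Then:
\begin{enumerate}
\item the space of extensions of $f$ to $X[c:A]_\infty$ is $\Map_{\N_m}(1,fjA)$;
\item the space of extensions of $f$ to $X[A\vdash B]_\infty$ is the core of the slice $(\N_m)_{/fjA}$.
\end{enumerate}
\end{theorem}
\begin{proof}
Localisations preserve initial objects, so the first claim follows from Theorem~\ref{thm:main}. We prove the rest by induction on $X$, together with the following statement.
\begin{quote}
$(\dagger)_X$\quad Given $X\to Z$ and $u:\N\to Z_\infty$ under $X_\infty$, there is a lift $X\to Z'$ along $\pi$ such that the equivalence $Z'_\infty\simeq\N$ of Proposition~\ref{prop:lift} is an equivalence under $X_\infty$ and over $Z_\infty$.
\end{quote}
For $\mathsf{Syn}$ this holds by initiality of $\mathsf{Syn}$ and $\mathsf{Syn}_\infty$.

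Assume $(\dagger)_X$, and let $X^+$ be either extension of $X$. Let $\B$ be the $\infty$-category of pairs of a morphism $f:X_\infty\to\N$ and an element $x$ of the space named in (1) or (2). That space is a left exact functor of $f$, so finite limits in $\B$ are computed on underlying diagrams. The new generator defines a functor $q:X^+/\Mod(\M)\to\B$.

Let $(f,x)\to qZ$ be a morphism of $\B$. By $(\dagger)_X$ we obtain $X\to Z'$. Let $A'$ be the image of $A$ in $Z'$. In case (1), the term $c$ of $Z$, the element $x$, and the given homotopy between their images form a map $1\to g\Phi A'$ in $\G_m$. By Lemma~\ref{lem:glue}(3), it is realised by a term of $A'$ over $c$. In case (2), the corresponding data form a map $G\to g\Phi A'$ over the display of $B$. By Lemma~\ref{lem:glue}(2), it is realised by a type over $B$. In both cases $Z'$ becomes a model under $X^+$, and $\pi$ is a sharp morphism presenting $(f,x)\to qZ$.

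By Lemmas~\ref{lem:criterion} and~\ref{lem:resolving}, $q$ is a localisation, so $qX^+$ is initial in $\B$. Since $\B$ is a left fibration over $X_\infty/\LCC(\M)$, this says that $\B\simeq X^+_\infty/\LCC(\M)$. That is the claim (1) or (2), and the previous paragraph then gives $(\dagger)_{X^+}$.
\end{proof}

Thus an interpretation $X_\infty\to\N$ of a theory is just a choice, in $\N$, of an object for each type constant and a global element for each term constant. No strictness conditions or further coherences are involved.

\begin{corollary}[Soundness and completeness]
Let $A$ be a closed type of a theory $X$. Then $A$ has a term if and only if it has a global element under every interpretation of $X$ in a diagram in $\LCC(\M)$. Two closed terms of $A$ are propositionally equal if and only if they are homotopic under every interpretation.
\end{corollary}
\begin{proof}
Interpretations preserve global elements and homotopies. For the converses, apply (F1) to the identity interpretation in $X_\infty$.
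\end{proof}

For example, a weak Tarski universe is given by type constants $\U$ and $x:\U\vdash\El\,x$, with term constants for the codes and for the equivalences that decode them. Closure under a modality is expressed by constants
\[
  \widehat\R_\mu:\R_\mu\U\to\U
  \qquad\text{and}\qquad
  \mathsf{dec}_\mu:\Pi x{:}\R_\mu\U.\ \El(\widehat\R_\mu x)\simeq\R_\mu\El(\open\,x).
\]
Univalence is one more term constant, as is L\"ob induction for the types in $\U$. Theorem~\ref{thm:free} and its corollary apply to all such theories.

\section{Discussion}
\label{sec:discussion}

\subsection{Related Work}

Dependent right adjoints are due to \citet{dra}, who construct them from adjoint endofunctors of a 1-category by means of local universes. The indexing of locks and keys by a strict 2-functor follows the multimodal type theory (MTT) of \citet{mtt}. The closest semantic result is that of \citet{shulman23}. He interprets MTT in diagrams of 1-categories that have, and functors that preserve, limits of the size of $\M$. The idea of enlarging the category of contexts so that locks exist, while keeping the types, appears there. His theorem concerns interpretation only, and his functors are in general modalities with a pattern-matching eliminator rather than dependent right adjoints. \citet{uemura} encodes certain diagrams of $\infty$-toposes in homotopy type theory without locks, for a restricted class of shapes.

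Without modalities, the internal language conjecture was posed by \citet{kl18}. The case of finite limits is due to \citet{ks19} and \citet{nu22}, and the case of dependent products to \citet{cherradi}. Versions with univalent universes appear in recent preprints of \citet{maruyama} and \citet{petrowitsch}. Our proof does not use these theorems. It shares with several of them the strategy of strictifying inside simplicial presheaves, and Maruyama also works relative to a prescribed strict model. These results concern functors that preserve dependent products, where those are present, and do not treat non-invertible natural transformations. Proposition~\ref{prop:nogo} shows that their naive extension to 2-categorical diagrams is false.

Several of our tools adapt known ones. Lemma~\ref{lem:criterion} is a relative of the approximation theorem \citep[Theorem 7.6.15]{cisinski}, arranged so that no path objects are needed in the category of models. Lemma~\ref{lem:S} is an enriched form of the presentation of $\infty$-categories by relative categories \citep{bk}. The gluing formulas are those of \citet{shulman15}, and Lemma~\ref{lem:model} follows \citet{lw} and \citet{awodey}. Histories are modelled on the contexts and substitutions of Fitch-style syntax. The formula for maps into a locked history is close in spirit to the parametric adjoints of \citet{fitchtt}.

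\subsection{Future work}

Our results concern dependent right adjoints, and do not cover the pattern-matching modalities of MTT. The proof of Proposition~\ref{prop:nogo} does not apply to those, since it uses the bijection between terms of $\R_\nu B$ and terms under the lock. It is plausible that MTT, with modalities that preserve identity types, is an internal language over every strict mode theory.

Decomposability is sufficient for Theorem~\ref{thm:main}, and Proposition~\ref{prop:nogo} shows that some condition is necessary. We do not know the exact condition. In particular, we do not know whether the passage to $\Mt$ can be avoided for the usual mode theories of guarded recursion and cohesion.

Finally, the universes of Section~\ref{sec:axioms} decode up to equivalence. It remains to treat judgemental decoding, as in the universes of \citet{dra}, and inductive types with judgemental computation rules. By Lemma~\ref{lem:criterion}, the main task in each case is to lift the additional structure along $\pi$.

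\begin{thebibliography}{99}
\small

\bibitem[Avigad et al.(2015)]{akl}
Avigad, J., Kapulkin, K. and Lumsdaine, P.~L. (2015), Homotopy limits in type theory, \emph{Math. Structures Comput. Sci.} 25(5).

\bibitem[Awodey(2018)]{awodey}
Awodey, S. (2018), Natural models of homotopy type theory, \emph{Math. Structures Comput. Sci.} 28(2).

\bibitem[Barwick and Kan(2012)]{bk}
Barwick, C. and Kan, D.~M. (2012), Relative categories: another model for the homotopy theory of homotopy theories, \emph{Indag. Math.} 23.

\bibitem[Birkedal et al.(2020)]{dra}
Birkedal, L., Clouston, R., Mannaa, B., M{\o}gelberg, R.~E., Pitts, A.~M. and Spitters, B. (2020), Modal dependent type theory and dependent right adjoints, \emph{Math. Structures Comput. Sci.} 30(2). arXiv:1804.05236.

\bibitem[Birkedal et al.(2012)]{bmss}
Birkedal, L., M{\o}gelberg, R.~E., Schwinghammer, J. and St{\o}vring, K. (2012), First steps in synthetic guarded domain theory: step-indexing in the topos of trees, \emph{Log. Methods Comput. Sci.} 8(4).

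\bibitem[Cherradi(2025)]{cherradi}
Cherradi, E.~M. (2025), Internal languages of locally cartesian closed $(\infty,1)$-categories. arXiv:2509.03371.

\bibitem[Cisinski(2019)]{cisinski}
Cisinski, D.-C. (2019), \emph{Higher Categories and Homotopical Algebra}, Cambridge University Press.

\bibitem[Clouston(2018)]{clouston}
Clouston, R. (2018), Fitch-style modal lambda calculi, in \emph{FoSSaCS 2018}.

\bibitem[Dugger(2001)]{dugger}
Dugger, D. (2001), Combinatorial model categories have presentations, \emph{Adv. Math.} 164.

\bibitem[Dybjer(1996)]{dybjer}
Dybjer, P. (1996), Internal type theory, in \emph{TYPES '95}, LNCS 1158.

\bibitem[Gratzer et al.(2022)]{fitchtt}
Gratzer, D., Cavallo, E., Kavvos, G.~A., Guatto, A. and Birkedal, L. (2022), Modalities and parametric adjoints, \emph{ACM Trans. Comput. Log.} 23(3).

\bibitem[Gratzer et al.(2021)]{mtt}
Gratzer, D., Kavvos, G.~A., Nuyts, A. and Birkedal, L. (2021), Multimodal dependent type theory, \emph{Log. Methods Comput. Sci.} 17(3).

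\bibitem[Gray(1974)]{gray}
Gray, J.~W. (1974), \emph{Formal Category Theory: Adjointness for 2-Categories}, Lecture Notes in Mathematics 391, Springer.

\bibitem[Joyal(2017)]{joyal}
Joyal, A. (2017), Notes on clans and tribes. arXiv:1710.10238.

\bibitem[Joyal and Tierney(2007)]{jt}
Joyal, A. and Tierney, M. (2007), Quasi-categories vs Segal spaces, \emph{Contemp. Math.} 431.

\bibitem[Kapulkin(2017)]{kapulkin}
Kapulkin, K. (2017), Locally cartesian closed quasi-categories from type theory, \emph{J. Topol.} 10(4).

\bibitem[Kapulkin and Lumsdaine(2018)]{kl18}
Kapulkin, K. and Lumsdaine, P.~L. (2018), The homotopy theory of type theories, \emph{Adv. Math.} 337.

\bibitem[Kapulkin and Szumi{\l}o(2019)]{ks19}
Kapulkin, K. and Szumi{\l}o, K. (2019), Internal languages of finitely complete $(\infty,1)$-categories, \emph{Selecta Math.} 25.

\bibitem[Lumsdaine and Warren(2015)]{lw}
Lumsdaine, P.~L. and Warren, M.~A. (2015), The local universes model: an overlooked coherence construction for dependent type theories, \emph{ACM Trans. Comput. Log.} 16(3).

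\bibitem[Lurie(2009)]{htt}
Lurie, J. (2009), \emph{Higher Topos Theory}, Princeton University Press.

\bibitem[Maruyama(2026)]{maruyama}
Maruyama, Y. (2026), Homotopy type theory and elementary $\infty$-toposes: proof of the internal language conjecture. arXiv:2612.00624.

\bibitem[Nguyen and Uemura(2022)]{nu22}
Nguyen, H.~K. and Uemura, T. (2022), $\infty$-type theories. arXiv:2205.00798.

\bibitem[Petrowitsch(2026)]{petrowitsch}
Petrowitsch, M. (2026), Homotopy type theory as the internal language of elementary $\infty$-toposes. arXiv:2612.10708.

\bibitem[Shulman(2015)]{shulman15}
Shulman, M. (2015), Univalence for inverse diagrams and homotopy canonicity, \emph{Math. Structures Comput. Sci.} 25(5).

\bibitem[Shulman(2018)]{shulman18}
Shulman, M. (2018), Brouwer's fixed-point theorem in real-cohesive homotopy type theory, \emph{Math. Structures Comput. Sci.} 28(6).

\bibitem[Shulman(2019)]{shulman19}
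Shulman, M. (2019), All $(\infty,1)$-toposes have strict univalent universes. arXiv:1904.07004.

\bibitem[Shulman(2023)]{shulman23}
Shulman, M. (2023), Semantics of multimodal adjoint type theory, in \emph{MFPS XXXIX}, ENTICS 3. arXiv:2303.02572.

\bibitem[Uemura(2022)]{uemura}
Uemura, T. (2022), Homotopy type theory as a language for diagrams of $\infty$-logoses. arXiv:2212.02444.

\bibitem[Univalent Foundations Program(2013)]{hottbook}
The Univalent Foundations Program (2013), \emph{Homotopy Type Theory: Univalent Foundations of Mathematics}, Institute for Advanced Study.

\end{thebibliography}

\end{document}
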